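# Coefficients and Nilpotence Degrees for Idempotents in the 0-Hecke Algebra

Claude

*Autonomous unpublished manuscript*

## Abstract

Denton obtained primitive orthogonal idempotents in the 0-Hecke algebra of $S_N$ as $N$-th powers of certain diagram demipotents. We give a product formula for every coefficient of these idempotents, and deduce that all coefficients are $0$ or $\pm1$. We find the exact nilpotence degree of each diagram demipotent; the optimal uniform exponent is $\lfloor (N-1)/2\rfloor$. We also prove Denton's conjecture on simpler demipotents, and extend his idempotents to all finite Coxeter groups.

## 1. Introduction

Norton [11] described the simple and projective modules of the 0-Hecke algebra, but gave no formula for orthogonal idempotents. Denton [3; 4, Chapter 2] found the first such formula in type $A$. He attached an element $C_D$ to each signed Dynkin diagram $D$, and showed that the powers $I_D=C_D^N$ form a complete set of primitive orthogonal idempotents. He left four questions open, which we answer as follows.

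1. He conjectured that a simpler word $u^D$ is demipotent, and found that it yields $I_D$ for $N\le 9$. This holds for all $N$ (Proposition 3.2).
2. He observed that the nonzero coefficients of $I_D$ are $\pm1$ for $N\le9$, and asked for a rule giving them. Theorem 5.1 is such a rule, and proves the observation for all $N$.
3. He asked for the nilpotence degree of $C_D$ in terms of $D$. It is given by longest common subsequences (Theorem 6.4).
4. He asked for a construction in other types. Theorem 7.2 treats every finite Coxeter group. In type $B$ the coefficients are again $0$ or $\pm1$ (Theorem 7.3).

Orthogonal idempotents can also be computed by general algorithms for $\mathcal J$-trivial and $\mathcal R$-trivial monoids [5, 1, 10]. These apply a lifting polynomial and then orthogonalize, and they give no rule for the coefficients. Lapointe [9] recently constructed orthogonal idempotents in a different algebra, the affine 0-Hecke algebra.

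Section 2 fixes notation, and Section 3 studies the branching of the elements $u^D$. Section 4 introduces an auxiliary family of elements. We use it to compute the coefficients in Section 5 and the nilpotence degrees in Section 6. Other types are treated in Section 7.

## 2. Definitions and Background

The 0-Hecke monoid $H_0(W)$ is generated by idempotents $\pi_1,\dots,\pi_n$ satisfying the braid relations of $W$. Its elements $\pi_y$ are indexed by $y\in W$, and we work in $\mathbb ZH_0(W)$. Until Section 7, $W=S_N$ with $N=n+1$, and we regard $S_N$ as a subgroup of $S_{N+1}$. Right multiplication by $\pi_i$ puts the entries in positions $i,i+1$ into decreasing order. Left multiplication acts likewise on values.

Set $\pi_i^+=\pi_i$ and $\pi_i^-=1-\pi_i$, and write $\bar\eta$ for the sign opposite to $\eta$. The automorphism $\Psi$ exchanges $\pi_i^+$ and $\pi_i^-$. The anti-automorphism $*$ fixes each $\pi_i$. The braid relations give
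$$(\pi_i^\eta\pi_{i+1}^\eta\cdots\pi_j^\eta)\,\pi_l^\zeta=\pi_{l+1}^\zeta\,(\pi_i^\eta\pi_{i+1}^\eta\cdots\pi_j^\eta)\qquad(i\le l<j)\tag{2.1}$$
for all signs $\eta,\zeta$. We use the same label for the image of this identity under $*$.

A *signed diagram* is a word $D=\varepsilon_1\cdots\varepsilon_n$ in the letters $\pm$. Its prefix of length $k$ is $D_k$, and its *blocks* are its maximal constant runs. Put $e_i=\pi_i^{\varepsilon_i}$. Let $L_D$ be the product, from left to right, of the longest elements in the generators $e_i$ of each block. Denton's elements are
$$C_D=L_DL_D^*,\qquad u^D=e_1e_2\cdots e_n\cdots e_2e_1,$$
with $u^\emptyset=1$. An element $x$ is *demipotent* if $x^\nu=x^{\nu+1}$ for some $\nu\ge1$. The least such $\nu$ is its *nilpotence degree* $\operatorname{nil}(x)$.

## 3. Branching

For a word $E$ of length $k-1$ we have
$$u^{E+}+u^{E-}=u^E,\qquad u^{E\eta\eta}=\pi_{k+1}^\eta\,u^{E\eta}\,\pi_{k+1}^\eta.\tag{3.1}$$
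The second identity has the form of the usual recursion for multiplicative Jucys–Murphy elements.

The next lemma is the analogue of Denton's Sibling Rivalry Lemma for $C_D$. A remark in [4] says that it fails for $u^D$, but it does hold.

**Lemma 3.1.** *For every $E$, $u^{E+}u^{E-}=u^{E-}u^{E+}=0$.*

*Proof.* By $*$, one of the two equalities suffices. The cases $|E|\le1$ are immediate. By $\Psi$, we may assume that $E$ is $G{+}{+}$ or $G{+}{-}$.

Put $x=u^{G+}$, $s=\pi_{|G|+2}$, $t=\pi_{|G|+3}$, $\bar s=1-s$ and $\bar t=1-t$. Then $x$ commutes with $t$. Let $z=sxs=u^{G++}$ and $v=x-z=u^{G+-}$. By induction, $vz=0$ and $zv=sxsx\bar s=0$.

For $E=G{+}{+}$,
$$u^{E+}u^{E-}=tztz\bar t=tst\,xsx\,ts\bar t=st\,(sxsx\bar s)\,ts=0.$$
For $E=G{+}{-}$, we use $\bar tvt=-\bar tzt$, then $vz=0$, and finally the $*$-image of the last display:
$$u^{E-}u^{E+}=\bar tv\bar tvt=-\bar tv\bar tzt=\bar tvtzt=-\bar tztzt=0.\qquad\square$$

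Let $\mathcal B_E$ be the ring generated by $u^{E+}$, $u^{E-}$ and the $\pi_j$ with $j\ge|E|+2$. By the lemma, $u^E$ is central in $\mathcal B_E$ and $u^Eu^{E\eta}=(u^{E\eta})^2$. By (3.1), $\mathcal B_{E\eta}\subseteq\mathcal B_E$. In particular the elements $u^{D_k}$ commute with one another.

Let $V_D$ be the product, over the blocks of $D$, of the longest element in the generators $e_i$ of the block other than the first. It is an idempotent fixed by $*$.

**Proposition 3.2.** *Put $I_D=u^{D_1}u^{D_2}\cdots u^{D_n}$, with $I_\emptyset=1$.*

1. *The element $I_D=(u^D)^n$ is idempotent, and $I_Du^D=I_D$. Each $I_E$ is the sum of the orthogonal idempotents $I_{E+}$ and $I_{E-}$.*
2. *We have $C_D=V_Du^D=u^DV_D$ and $V_DI_D=I_D$. Hence $I_D=C_D^N$ is Denton's idempotent.*

*Proof.* (1) Suppose that $I_E$ is idempotent and $I_Eu^E=I_E$. The elements $I_{E\pm}=I_Eu^{E\pm}$ have sum $I_E$ and product zero, so they are idempotent. The other claims follow from $u^Eu^{E\eta}=(u^{E\eta})^2$.

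(2) Let $c=e_1\cdots e_n$. The longest element on the nodes $[i,j]$ is the longest element on $[i+1,j]$ times $e_i\cdots e_j$. Thus $L_D=V_Dc$. If $\varepsilon_{l-1}=\varepsilon_l$, then $e_lu^D=ce_{l-1}c^*$ is fixed by $*$, so $e_l$ commutes with $u^D$. Also $e_lu^{D_l}=u^{D_l}$ by (3.1). These $e_l$ are exactly the letters of $V_D$. $\square$

## 4. Inserting a Strand

Fix $E$ of length $k-1$, and write
$$a=u^E,\quad x_\eta=u^{E\eta},\quad t_i^\eta=\pi_{k+i}^\eta,\quad p_i=t_i^+,\quad m_i=t_i^-.$$
An element *of size $h$* is an element $Y$ regarded as lying in $\mathbb ZH_0(S_{k+h})$. It commutes with $p_j$ for $j>h$. For $1\le i\le h+1$, define an element of size $h+1$ by
$$\iota_i^\eta Y=t_i^\eta\cdots t_h^\eta\;Y\;t_h^\eta\cdots t_i^\eta .$$

**Lemma 4.1.** *Take all superscripts equal. Then $\iota_{i+1}\iota_iY$ commutes with $t_i$, and*
$$\iota_1\iota_1Y=t_1\,\iota_2\iota_1Y,\qquad \iota_2\iota_1\iota_1Y=t_1t_2t_1\,\iota_3\iota_2\iota_1Y.$$
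*The element $\iota_3\iota_2\iota_1Y$ commutes with $t_1$ and $t_2$.*

*Proof.* We have $\iota_{i+1}\iota_iY=QYQ^*$ with $Q=(t_{i+1}\cdots t_{h+1})(t_i\cdots t_h)$. By (2.1), $t_iQ=Qt_{h+1}$, which gives the first claim. The rest follows from $\iota_iY=t_i(\iota_{i+1}Y)t_i$. $\square$

For each nonempty sign word $w$, define $K_w=K^E_w\in\mathcal B_E$, of size $|w|$, by
$$K_\eta=x_\eta,\qquad K_{\delta\eta c}=x_\delta\,\iota_1^\eta K_{\eta c}.$$
Here $\delta,\eta$ are signs and $c$ is a possibly empty word. Thus
$$K_{+\eta c}+K_{-\eta c}=a\,\iota_1^\eta K_{\eta c}.\tag{4.1}$$
Define also $\theta^\eta_0=\sigma_\emptyset=1$ and
$$\theta^\eta_{h+1}=\theta^\eta_h\,t_h^\eta\cdots t_1^\eta\,x_\eta,\qquad \sigma_{\eta c}=\sigma_c\,t_{|c|+1}^\eta\cdots t_1^\eta .$$

**Lemma 4.2.** *Let $h=|c|+1$. Then $K^E_{\eta c}=\pm\theta_h^\eta\sigma_c$, with a sign independent of $E$. Moreover,*
$$K^{E\eta}_{\eta c}=\iota_1^\eta K^E_{\eta c}.\tag{4.2}$$

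*Proof.* Write $\theta_h=\theta_h^+$ and $z=p_1x_+p_1=u^{E++}$. Primes denote the elements defined for $E+$ in place of $E$. Thus $\theta'_h=z(p_2z)\cdots(p_h\cdots p_2z)$, and $\sigma_cp_h\cdots p_1=p_h\cdots p_1\sigma'_c$. We need four identities.

(i) $\theta_{h+1}=x_+p_1\cdots p_h\theta_h$. This follows by induction, using only commutations. It implies $\theta_h^*=\theta_h$.

(ii) $\theta_hp_i=p_{h-i}\theta_h$ for $1\le i<h$. For $h=2$ this says $x_+z=zx_+$. For $h\ge3$ and $i\ge2$, use (2.1) and induction. The case $i=1$ is the $*$-image of the case $i=h-1$.

(iii) $\theta'_h=\iota_1^+\theta_h$. By induction and (2.1),
$$\theta'_{h+1}=p_1\cdots p_h\,\theta_h\,(p_h\cdots p_1)(p_{h+1}\cdots p_1)\,x_+p_1=p_1\cdots p_{h+1}\,\theta_{h+1}\,p_{h+1}\cdots p_1 .$$

(iv) $\theta^-_{h+1}p_h\cdots p_1=\pm x_-\theta'_h$. For $h=1$ we have $x_-m_1x_-p_1=-x_-m_1x_+p_1=x_-z$. Let $h\ge2$. Since $x_-$ commutes with $\mathcal B_{E+}$, induction and (2.1) give
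$$\theta^-_{h+1}p_h\cdots p_1=\theta_h^-\,p_{h-1}\cdots p_1\,m_h\cdots m_1\,x_-p_1=\pm x_-\theta'_{h-1}\,m_h\cdots m_2\,z.$$
Expand $m_h\cdots m_2$ into subwords of $p_h\cdots p_2$. In a subword omitting $p_j$, the letters above $j$ move to the right of $z$. The letters below $j$ move to the left of $\theta'_{h-1}$ by (ii). As $\theta'_{h-1}$ ends in $z$, the term then contains $x_-z^2=x_-x_+z=0$. Only the full word survives, proving (iv).

Now suppose that $K_{+c}=\pm\theta_h\sigma_c$. Then (i) gives $K_{++c}=\pm\theta_{h+1}\sigma_{+c}$, while (iii) and (iv) give
$$K_{-+c}=\pm x_-\theta'_h\sigma'_c=\pm\theta^-_{h+1}\sigma_{+c}.$$
Together with $\Psi$, this proves the first claim by induction. Equation (4.2) then follows from (iii). $\square$

## 5. Coefficients of the Idempotents

For $y\in S_N$ and $0\le i\le N$, let
$$d_i=d_i(y)=\#\{j\le i: y(j)>i\}.$$
This is the Motzkin path of $y$, as in [8, 2]. Its $j$-th step goes from $d_{j-1}$ to $d_j$.

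Borrowing a term from [6], we call an interval $(i,j]$ with $i<j$ a *tunnel* if $d_i=d_j>0$ and $d_l>d_i$ for $i<l<j$. Flat steps at positive height are tunnels. A tunnel is *stable* if $y$ maps $\{i+1,\dots,j\}$ to itself. A *plateau* is a maximal sequence of consecutive tunnels $(i_0,i_1],(i_1,i_2],\dots$.

Given $D$, assign to a stable tunnel $(i,j]$ the matrix $T_{\varepsilon_i\varepsilon_{j-1}}$, where
$$T_{++}=\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\quad T_{+-}=\begin{pmatrix}0&1\\0&-1\end{pmatrix},\quad T_{-+}=\begin{pmatrix}0&0\\1&1\end{pmatrix},\quad T_{--}=\begin{pmatrix}1&0\\0&1\end{pmatrix}.$$
Assign to an unstable tunnel the matrix $\operatorname{diag}(1,0)$ if $\varepsilon_i=\varepsilon_{j-1}=-$, and $0$ otherwise. The *weight* of a plateau is the upper left entry of the product of its matrices, taken from left to right.

**Theorem 5.1.** *If $d_i(y)=0$ for some $i$ with $\varepsilon_i=+$, then $\pi_y$ does not occur in $I_D$. Otherwise its coefficient is*
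$$(-1)^{\ell(y)+\#\{i\,:\,\varepsilon_i=+,\ d_{i+1}<d_i\}}\prod_{\text{plateaus }\Pi}\operatorname{weight}(\Pi).$$
*Every weight, and hence every coefficient, lies in $\{0,1,-1\}$.*

**Example 5.2.** Writing $[y]$ for $\pi_y$ in one-line notation,
$$I_{+-++}=[21543]-[32541]-[52143]+[53241]+[52431]-[53421]-[54231]+[54321].$$
For instance, $53241$ has path $0,1,2,1,1,0$ and sign $(-1)^{8+1}$. Its only plateau has matrix $T_{+-}T_{++}$, of weight $-1$.

The proof builds the path one step at a time. We keep the notation of Section 4.

### 5.1. Sums over a Path

Let $c=c_1\cdots c_{h-1}$ be a sign word. An element $Y$ of size $h$ has *type $c$* if $t_i^{c_i}Y=Y=Yt_i^{c_i}$ for all $i<h$.

A *coloured path* $\gamma$ is a Motzkin path with a colour $\pm$ on each tunnel. It has *type $c$* if it has length $k+h$, has height $h$ after $k$ steps, and the tunnel ending at $k+i$ has colour $c_i$ for each $i<h$. Its *path sum* is
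$$\langle\gamma\rangle=(-1)^{\#\text{up steps}}\sum_y(-1)^{\ell(y)}\pi_y,$$
where $y$ runs over the permutations with path $\gamma$ for which every tunnel of colour $+$ is stable.

For $Y$ of size $h$, put $P=p_1\cdots p_h$ and $M=(-1)^hm_1\cdots m_h$. Let $P'$ and $M'$ be the same products with all indices raised by one. Define
$$\begin{aligned}F^+Y&=PYP^*=\iota_1^+Y,& F^-Y&=PYM^*+MYP^*-PYP^*,\\ U^+Y&=P'P\,Yp_{h+1}\,P^*P'^*,& U^-Y&=M'P\,Yp_{h+1}\,P^*M'^*.\end{aligned}$$
Expanding $M$ from the right gives
$$M=\sum_{j=1}^{h+1}(-1)^{j-1}(p_j\cdots p_h)(m_1\cdots m_{j-2}).\tag{5.1}$$
So if $Y$ has type $c$, then
$$MY=\sum_{j\in J}(-1)^{j-1}p_j\cdots p_hY,\qquad J=\{1\le j\le h+1: c_i=-\text{ for all }i\le j-2\},\tag{5.2}$$
and similarly on the right.

**Lemma 5.3.** *Let $\gamma$ have type $c$. Then $\langle\gamma\rangle$ has type $c$. Further, $F^\kappa\langle\gamma\rangle$ and $U^\kappa\langle\gamma\rangle$ are the path sums obtained by inserting a tunnel of colour $\kappa$ after step $k$. This tunnel is a flat step for $F^\kappa$, and an up step followed by a down step for $U^\kappa$.*

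*Proof.* If $y$ has path $\gamma$, its entries in positions greater than $k$ are at most $k$. Exchanging positions $k+i$ and $k+i+1$ therefore preserves the path. It also preserves the stability of every tunnel except the one, say $(b,k+i]$, that ends at $k+i$.

If $c_i=-$, this exchange pairs the terms of $\langle\gamma\rangle$ with opposite signs. If $c_i=+$, every term has $y(k+i+1)\le b<y(k+i)$. In both cases $\langle\gamma\rangle t_i^{c_i}=\langle\gamma\rangle$. Inversion preserves paths and stability, so the same holds on the left.

*Flat steps.* A permutation $y'$ with the new path has exactly one entry whose position and value both exceed $k$. Write it as $y'(k+j)=k+j'$; then $\min(j,j')=1$. Deleting it leaves a permutation $y$ with path $\gamma$, and every such triple $(y,j,j')$ occurs once. We have
$$\pi_{y'}=p_{j'}\cdots p_h\,\pi_y\,p_h\cdots p_j,$$
with lengths adding.

*Up and down steps.* Now there are exactly two such entries, $y'(k+1+j)=k+1$ and $y'(k+1)=k+1+j'$, with $1\le j,j'\le h+1$ arbitrary. Deleting both leaves $y$, and
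$$\pi_{y'}=p_{j'+1}\cdots p_{h+1}\,P\pi_yp_{h+1}P^*\,p_{h+1}\cdots p_{j+1},$$
again with lengths adding.

In both cases the new tunnel is stable exactly when $j=j'=1$. Tunnels ending by step $k$ are unaffected. The tunnel that ended at $k+i$ is stable for $y'$ exactly when it was stable for $y$ and $j,j'\le i+1$. So the old colours impose precisely the extra condition $j,j'\in J$. The claims now follow from (5.2). For $U^-$, use the shifted form of (5.1), together with $m_{i+1}P=Pm_i$ for $i<h$. $\square$

Put $\Delta^\eta Y=(\iota_2^\eta-\iota_1^\eta)\iota_1^\eta Y$. By Lemma 4.1 this equals $t_1^{\bar\eta}\,\iota_2^\eta\iota_1^\eta Y$.

**Lemma 5.4.**

1. *$\Delta^+Y=\iota_2^+F^+Y-U^+Y$ and $\Delta^-Y=U^-Y$.*
2. *$\Delta^\eta\iota_1^\eta Y=0$ and $U^-F^+Y=0$.*
3. *If $Y$ has type $\zeta c$, or has empty type, then $\iota_1^-Y=F^-Y+\iota_2^\zeta Y$.*
4. *If $Y$ has type $c$, then $\iota_1^-F^+Y=\Delta^+Y$.*

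*Proof.* By (2.1) and $M'p_{h+1}=0$, we have
$$M'p_j\cdots p_{h+1}=0\qquad(2\le j\le h+1).\tag{5.3}$$

(1) The relation $t_1Q=Qt_{h+1}$ from the proof of Lemma 4.1 gives the first identity. It also gives $\Delta^-Y=M'MYp_{h+1}M^*M'^*$. By (5.1) and (5.3), $M'Mp_{h+1}=M'Pp_{h+1}$.

(2) The first identity follows from Lemma 4.1. For the second, let $Y$ have size $h-1$ and put $P_0=p_1\cdots p_{h-1}$. Then $PP_0=p_2\cdots p_hP_0p_h$, and $Y$ commutes with $p_h$ and $p_{h+1}$. So $U^-F^+Y$ has the left factor $M'p_2\cdots p_hP_0\,p_hp_{h+1}p_h$. This vanishes by the braid relation and (5.3).

(3) We have $\iota_1^-Y-F^-Y=(M-P)Y(M-P)^*$. By (5.2), $(M-P)Y=\pm t_2^\zeta\cdots t_h^\zeta Y$, and similarly on the right.

(4) The element $Y'=F^+Y$ has type $+c$, so $J=\{1,2\}$ for $Y'$. Hence $\iota_1^-Y'=m_1(\iota_2^+Y')m_1=\Delta^+Y$. $\square$

### 5.2. The Recursion

For each $E$ we define elements $A(c)$ and $B(c)$, and put $Z(c)=A(c)-B(c)$. For $E=\emptyset$, let $A(\emptyset)=\pi_1$ and let all the others vanish. With primes denoting the elements for $E\eta$, the recursion is as follows.

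For $\eta=+$:
$$B'(c)=F^+Z(c)+A(+c),\qquad A'(c)=B'(c)+\begin{cases}U^+Z(b)&c=+b,\\0&\text{otherwise.}\end{cases}$$
For $\eta=-$:
$$B'(c)=F^+B(c)-A(+c),\qquad A'(c)=F^-A(c)+A(-c)+\begin{cases}I_Ep_1&c=\emptyset,\\U^+B(b)&c=+b,\\-U^-A(b)&c=-b.\end{cases}$$

**Proposition 5.5.** *The element $I_E$ is a combination of path sums of length $k$, and $A(c)$, $B(c)$ are combinations of path sums of type $c$. Moreover,*
$$I_EK_{+c}=A(c)\quad\text{if $c$ does not begin with }+,\qquad I_EK_{-+c}=F^+B(c)-A(+c)\quad\text{for all }c.$$
*In particular, $I_{E+}=A(\emptyset)$ and $I_{E-}=I_E-A(\emptyset)$.*

*Proof.* For $E=\emptyset$, the element $\theta^{\bar\eta}_{h+1}$ is a longest element in generators of sign $\bar\eta$. It is killed by $\sigma_{\eta c}$, so
$$K^\emptyset_{\bar\eta\eta c}=0.\tag{5.4}$$
This gives the base case.

Now pass from $E$ to $E\eta$. The claims on path sums follow from Lemma 5.3, since a path of type $\kappa c$ for $E$ has type $c$ for $E\eta$.

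For the rest of the proof, write $K$ for $I_EK^E$ and $K'$ for $I_{E\eta}K^{E\eta}$. Then (4.1) holds without the factor $a$, and it holds for $K'$ with $\iota_2$ in place of $\iota_1$. By (4.2), $K'_{\eta c}=K_{\eta\eta c}$. Therefore
$$K'_{\eta c}=\iota_1^\eta K_{\eta c}-K_{\bar\eta\eta c},\tag{5.5}$$
$$K'_{\bar\eta\eta c}=\iota_2^\eta K_{\eta\eta c}-K_{\eta\eta\eta c}=\Delta^\eta K_{\eta c}-(\iota_2^\eta-\iota_1^\eta)K_{\bar\eta\eta c}+K_{\bar\eta\eta\eta c}.\tag{5.6}$$
We evaluate these with Lemma 5.4.

*The case $\eta=+$.* If $c$ does not begin with $+$, then (5.5) gives $K'_{+c}=F^+Z(c)+A(+c)=A'(c)$.

For every $c$, the difference $K_{+c}-A(c)$ lies in the image of $\iota_1^+$, by (4.1). It is therefore killed by $\Delta^+$, and (5.6) gives
$$K'_{-+c}=\Delta^+Z(c)+\iota_2^+A(+c)-F^+Z(+c)-A({+}{+}c)=\iota_2^+B'(c)-A'(+c).$$
This is as required, because $\iota_2^+$ is the operator $F^+$ for $E\eta$.

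*The case $\eta=-$.* By (5.5),
$$K'_{-+c}=\Delta^+B(c)-F^-A(+c)-\iota_2^+A(+c)-A({-}{+}c)=\iota_2^+B'(c)-A'(+c).$$
Next, $K_{-c}+A(c)$ equals $I_E=F^+I_E$, $F^+B(b)$ or $\iota_1^-K_{-b}$, according as $c$ is empty, $+b$ or $-b$. Each of these is killed by $\Delta^-=U^-$. So (5.6) gives
$$K'_{+-c}=-U^-A(c)+F^-A(-c)+A({-}{-}c)=A'(-c).$$
Finally, $K'_++K'_-=K_-=I_E-A(\emptyset)$. By (5.5),
$$K'_+=K_--\iota_1^-K_-+K_{+-}=I_Ep_1+F^-A(\emptyset)+A(-)=A'(\emptyset).\qquad\square$$

*Proof of Theorem 5.1.* The recursion attaches to each coloured path of type $c$ a row vector, consisting of its coefficients in $A(c)$ and $B(c)$. Put $\mathbf e=(1,0)$ and
$$\mathbf v^+_+=\tbinom{1}{-1},\quad \mathbf v^+_-=\tbinom01,\quad \mathbf v^-_-=\tbinom10,\qquad \mathbf w^+_+=(1,1),\quad \mathbf w^+_-=(0,1),\quad \mathbf w^-_-=(1,0),$$
with $\mathbf v^-_+=0$ and $\mathbf w^-_+=0$. By Lemma 5.3 and Proposition 5.5, step $k+1$ multiplies on the right by the following factor, where $\eta=\varepsilon_k$.

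| Step $k+1$ | Factor |
|---|---|
| flat tunnel of colour $\kappa$ | $\mathbf v^\kappa_\eta\mathbf w^\kappa_\eta$ |
| up, beginning a tunnel of colour $\kappa$ | $\kappa\,\mathbf v_\eta^\kappa\mathbf e$ |
| down, ending a tunnel of colour $\kappa$ | $\eta\kappa\,\mathbf e^{\mathsf T}\mathbf w_\eta^\kappa$ |
| flat at height $0$ | $1$ if $\eta=-$, else $0$ |
| up from height $0$ | $\mathbf e$ if $\eta=-$, else $0$ |
| down to height $0$ | $\eta\,\mathbf e^{\mathsf T}$ |

The first step contributes $1$ if it is flat and $\mathbf e$ if it is up.

The signs $\kappa$ cancel in pairs. Up and down steps are equally numerous, so the signs $\eta$ combine with the sign in $\langle\gamma\rangle$ to give $-\eta$ for each down step. This is the sign in the theorem.

What remains of a tunnel $(i,j]$ of colour $\kappa$ is $\mathbf v^\kappa_{\varepsilon_i}\mathbf w^\kappa_{\varepsilon_{j-1}}$, times the upper left entry of the product for the plateau directly inside it. To obtain the coefficient of $\pi_y$, sum over both colours on stable tunnels and take $\kappa=-$ on unstable ones. This gives the stated matrices.

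Each of these matrices is zero, the identity, or of the form $\mathbf v\mathbf w$. Every scalar $\mathbf w\mathbf v$ lies in $\{0,\pm1\}$, and $\mathbf e$, $\mathbf e^{\mathsf T}$ are among the listed vectors. So every weight lies in $\{0,\pm1\}$. $\square$

## 6. The Exact Nilpotence Degree

For $1\le r\le n$, let $\lambda_r(D)$ be the length of a longest common subsequence of the two words
$$\varepsilon_{r-1}\varepsilon_{r-2}\cdots\varepsilon_1\qquad\text{and}\qquad\varepsilon_r\varepsilon_{r+1}\cdots\varepsilon_{n-1}.$$
The first two lemmas give an upper bound for the nilpotence degree, and the third gives a lower bound.

**Lemma 6.1.** *We have $K^G_{\bar\eta\eta c}=0$ unless $\eta c$ is a subsequence of the reverse of $G$.*

*Proof.* Suppose that $\eta c$ is not such a subsequence, and induct on $|G|$. The base case is (5.4). By $\Psi$, take $\eta=+$. If $G=E-$, apply (4.2).

If $G=E+$, then $c$ is not a subsequence of the reverse of $E$, and in particular is nonempty. With $z=p_1x_+p_1$ and $\iota=\iota^+$, equation (4.2) gives
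$$K^G_{-+c}=(x_+-z)\,\iota_2\iota_1K^E_{+c}.$$
If $c$ begins with $-$, then $K^E_{+c}=0$ by induction.

If $c$ begins with $+$, induction gives $K^E_{-c}=x_-\iota_1K_c^E=0$, and so $K^E_{+c}=a\,\iota_1K^E_c$. Let $Y=\iota_2\iota_1\iota_1K^E_c$. By Lemma 4.1, $p_1Y=Y$ and
$$x_-Y=\iota_3\iota_2(x_-\iota_1K^E_c)\,p_1p_2p_1=0.$$
Hence $x_+Y=aY=zY$, and $K^G_{-+c}=a(x_+-z)Y=0$. $\square$

**Lemma 6.2.** *If $\nu>\lambda_r(D)$, then $(u^{D_{r-1}}-u^{D_r})(u^D)^\nu=0$.*

*Proof.* Write $D=EG\varepsilon_n$. We claim that $(u^D)^\nu$ lies in the ideal of $\mathcal B_E$ generated by the elements
$$a^{\nu-1-|c|}K_{\pm c},\qquad c\text{ a subsequence of }G,\quad |c|<\nu.$$
For empty $G$ this holds because $x_\eta^\nu=a^{\nu-1}K_\eta$.

Let $G=\eta G'$, and write $K'=K^{E\eta}$. By induction, the claim holds for the pair $E\eta,G'$. Now $K'_{\bar\eta}=x_\eta-K'_\eta$, and for nonempty $c$ equation (4.1) gives $K'_{\bar\eta c}=x_\eta\,\iota_2^{c_1}K'_c-K'_{\eta c}$. By induction on $|c|$, it follows that $(u^D)^\nu$ lies in the ideal of $\mathcal B_{E\eta}$ generated by
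$$x_\eta^\nu\quad\text{and}\quad x_\eta^{\nu-1-|c|}K'_{\eta c}\qquad(c\text{ a subsequence of }G',\ |c|<\nu).\tag{6.1}$$
By (4.2), $K'_{\eta c}=\iota_1^\eta K_{\eta c}$, and $x_\eta^jK'_{\eta c}=a^{j-1}K_{\eta\eta c}$ for $j\ge1$. This proves the claim.

Now take $E=D_{r-1}$ and $\eta=\varepsilon_r$, so that $u^{D_{r-1}}-u^{D_r}=x_{\bar\eta}$. For $r=n$ the result is Lemma 3.1. For $r<n$, use (6.1). The element $x_{\bar\eta}$ commutes with $\mathcal B_{E\eta}$ and kills $x_\eta$. So $x_{\bar\eta}(u^D)^\nu$ lies in the ideal generated by the elements $x_{\bar\eta}K'_{\eta c}=K^E_{\bar\eta\eta c}$, where $\eta c$ is a subsequence of $\varepsilon_r\cdots\varepsilon_{n-1}$ of length $\nu$. These vanish by Lemma 6.1. $\square$

**Lemma 6.3.** *For each $r$, some $\pi_y$ occurring in $I_D$ has $d_r(y)\ge1+\lambda_r(D)$.*

*Proof.* For $1\le i\le r\le j\le n$, let $\lambda(i,j)$ be the length of a longest common subsequence of $\varepsilon_{r-1}\cdots\varepsilon_i$ and $\varepsilon_r\cdots\varepsilon_{j-1}$. Treat all tunnels as stable. We construct a plateau from $i$ to $j$ that rises at least $\lambda(i,j)$ above its base at $r$, such that it and all plateaus inside it have nonzero weight.

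Induct on $j-i$, for all $r$ at once. If $j-i\le1$, use the empty path or a flat step. Otherwise we may assume $i<r<j$, since at an endpoint the height condition is vacuous.

If $\varepsilon_i=\varepsilon_{j-1}$, then $\lambda(i,j)=1+\lambda(i+1,j-1)$. Enclose the path for $(i+1,j-1)$ in a single tunnel, which has weight $1$.

Suppose that $\varepsilon_i=-$ and $\varepsilon_{j-1}=+$; the mirror construction handles the opposite case.

- If $\lambda(i,j)=\lambda(i+1,j)$, prepend a flat step to the path for $(i+1,j)$. Its matrix is the identity.
- Otherwise a longest common subsequence ends in $-$. Let $l<j$ be maximal with $\varepsilon_l=-$. Then $l\ge r$ and $\lambda(i,j)=1+\lambda(i+1,l)$. Enclose the path for $(i+1,l)$ in a tunnel $(i,l+1]$, and follow it by a single nest of tunnels on $(l+1,j]$. The new plateaus have matrices $T_{--}T_{++}$ or $T_{++}$, of weight $1$.

Take $(i,j)=(1,n)$, and add an initial up step and a final down step. Let $y$ exchange each up step with its matching down step and fix the flat steps. Then $y$ has this path and all its tunnels are stable. Theorem 5.1 shows that $\pi_y$ occurs in $I_D$. $\square$

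**Theorem 6.4.** *For every nonempty signed diagram $D$,*
$$\operatorname{nil}(C_D)=1+\max_{r\text{ first in its block}}\lambda_r(D),\qquad \operatorname{nil}(u^D)=1+\max_{1\le r\le n}\lambda_r(D).$$

*Proof.* Write $u=u^D$, $V=V_D$ and $\bar u_r=u^{D_{r-1}}-u^{D_r}$. By Proposition 3.2,
$$u^\nu-u^{\nu+1}=\sum_r\bar u_ru^\nu,\qquad C_D^\nu-C_D^{\nu+1}=\sum_rV\bar u_ru^\nu V=\sum_rV\bar u_rVu^\nu .$$
If $r$ is not first in its block, then $V$ absorbs $e_r$, and $e_r\bar u_re_r=0$ by (3.1). So those terms vanish from the second sum. Both upper bounds now follow from Lemma 6.2.

For the lower bounds, note that $u^{D_r}$ is a combination of words containing $\pi_r$ at most once. By (3.1), so is $u$. If $r$ is first in its block, so is $C_D=Vu$. Only $\pi_r$ can increase $d_r$, and it does so by at most one. Hence every $\pi_y$ in the $\nu$-th power of such an element has $d_r(y)\le\nu$. By Lemma 6.3, that power can equal $I_D$ only if $\nu\ge1+\lambda_r(D)$. $\square$

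**Corollary 6.5.** *For $N\ge3$, the least $\nu$ such that $C_D^\nu=I_D$ for all $D$ is $\lfloor(N-1)/2\rfloor$. For the elements $u^D$ it is $\lfloor N/2\rfloor$.*

*Proof.* The two words defining $\lambda_r$ have total length $N-2$, so $2\lambda_r\le N-2$. At a sign change they cannot be equal, so $2\lambda_r\le N-3$. The constant diagram attains the resulting bound for $u^D$. The diagram with a single minus, at node $\lfloor n/2\rfloor$, attains it for $C_D$. $\square$

For $N=7$ and $\varepsilon_1=+$, degree $3$ occurs exactly for $C_{++-++\pm}$ and $C_{+-+-+\pm}$. This agrees with the computations in [4].

## 7. Other Coxeter Types

In a finite $\mathcal J$-trivial monoid, such as $H_0(W)$, the powers of an element $x$ stabilize at an idempotent $x^\omega$. Moreover, $(xy)^\omega$ absorbs $x$ and $y$ on both sides [5]. The triangularity argument that begins the next proof also appears in [1, Section 3].

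**Lemma 7.1.** *If idempotents $g_1,\dots,g_n$ in a ring generate a finite $\mathcal J$-trivial monoid $\mathcal M$, then so do $1-g_1,\dots,1-g_n$.*

*Proof.* Quotients of finite $\mathcal J$-trivial monoids are $\mathcal J$-trivial, so we may work in $\mathbb Z\mathcal M$. Fix a set $J$ of indices. Call a word in the $1-g_i$ with $i\in J$ *full* if it uses every such letter, and *long* if it is a product of $|\mathcal M|$ full words.

We first show that all long words have the same value $e_J$. This is clear if some $g_i$ with $i\in J$ equals $1$. Otherwise, let $\mathfrak m$ be the span of the elements $y\ne1$ of the monoid generated by these $g_i$. Each such $y$ is killed on the left by some $1-g_i$. So a full word sends $y$ to a combination of elements strictly below $y$ in $\mathcal J$-order. Long words therefore annihilate $\mathfrak m$ on the left, and likewise on the right. Any two long words $e,e'$ are congruent to $1$ modulo $\mathfrak m$, so $e=ee'=e'$.

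In particular, $e_J$ absorbs each $1-g_i$ with $i\in J$. A word on $J$ that is not long is a product of boundedly many letters and words on smaller alphabets. So the new monoid is finite, by induction on $|J|$.

Finally, suppose $x=\alpha y\beta$ and $y=\gamma x\delta$ in the new monoid. For large $j$ we have $x=(\alpha\gamma)^jx(\delta\beta)^j=e_Jxe_{J'}$, where $J$ and $J'$ are the alphabets of $\alpha\gamma$ and $\delta\beta$. Hence $y=\gamma x\delta=x$. $\square$

Let $W$ be any finite Coxeter group, with its generators in any order. Put $I_\emptyset=1$ and $g_j^\eta(\emptyset)=\pi_j^\eta$. For $|E|=k-1$ and $j>k$, define
$$I_{E\eta}=g_k^\eta(E),\qquad g_j^\eta(E\eta)=\bigl(g_k^\eta(E)\,g_j^\eta(E)\bigr)^\omega,\qquad g_j^{\bar\eta}(E\eta)=I_{E\eta}-g_j^\eta(E\eta).$$

**Theorem 7.2.** *Every product in this recursion is demipotent. The $I_D$ with $|D|=n$ lie in $\mathbb ZH_0(W)$, and form a complete set of primitive orthogonal idempotents over every field. They satisfy $I_E=I_{E+}+I_{E-}$, and $\Psi$ acts on them by reversing all signs. In type $A$, with the usual order, they are Denton's idempotents.*

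*Proof.* We claim that, for each $\eta$, the $g_j^\eta(E)$ are idempotents generating a finite $\mathcal J$-trivial monoid with identity $I_E$. For $E=\emptyset$ this is clear. Given the claim for $E$, the elements $g_j^\eta(E\eta)$ are idempotents of that monoid, and they absorb $I_{E\eta}$. This proves the claim for $E\eta$ and the sign $\eta$. Lemma 7.1, applied in the corner ring with identity $I_{E\eta}$, gives the other sign.

Thus $I_E=I_{E+}+I_{E-}$ is always an orthogonal decomposition. Let $\chi_D$ be the character with $\chi_D(\pi_i^{\varepsilon_i})=1$ for all $i$. By induction, $\chi_D(g_j^\eta(E))$ is $1$ if $E$ is a prefix of $D$ and $\varepsilon_j=\eta$, and is $0$ otherwise. So all $2^n$ idempotents $I_D$ are nonzero over every field. The semisimple quotient has dimension $2^n$ [11], so they are primitive. The recursion is symmetric under $\Psi$.

In type $A$, we check by induction that $g_k^\eta(E)$ is the element $I_{E\eta}$ of Section 3, and that $g_j^\eta(E)=I_E\pi_j^\eta$ for $j>k$. The only step that does not follow from commutation is
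$$(I_{E\eta}\pi_{k+1}^\eta)^2=I_E\,u^{E\eta}u^{E\eta\eta}=I_{E\eta\eta}.\qquad\square$$

**Theorem 7.3.** *Let $W=B_n$, with nodes numbered along the diagram so that $m(1,2)=4$. Define $u^D$ by $u^\pm=\pi_1^\pm$ and the recursion (3.1). Then $u^D$ is demipotent and $I_D=(u^D)^n$. All coefficients of $I_D$ lie in $\{0,1,-1\}$.*

*Proof.* The case $|E|=1$ of Lemma 3.1 is now the braid relation of length four. The rest of that proof uses only (3.1), commutations, and the relations among $\pi_2,\pi_3,\dots$. The same is true of Proposition 3.2(1), Section 4, Lemma 5.4, and the last step of Theorem 7.2. This proves the first assertion.

Realize $W$ as the signed permutations of $\{\pm2,\dots,\pm N\}$, and define $d_i$ for $i\ge1$ as before. The path may now start above height $0$. We therefore add a *central* tunnel $[-j,j]$ for each $j\ge2$ such that $0<d_j<d_l$ for all $1\le l<j$. It is stable if $y$ preserves it. The proof of Lemma 5.3 applies, with each exchange or insertion accompanied by its mirror image.

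Proposition 5.5 needs a new base case. For $E=\emptyset$, take $A(c)=B(c)=K_{+c}$; the required identities are (4.1). Let $\gamma$ consist of $h$ down steps, coloured by $c$. Both $\langle\gamma\rangle$ and $K_{+c}=\pm\theta_h^+\sigma_c$ lie in $\theta_h^+\,\mathbb ZH_0(S_h)$, where $H_0(S_h)$ is generated by $p_1,\dots,p_{h-1}$. Both absorb each $t_i^{c_i}$ on the right. The algebra $\mathbb QH_0(S_h)$ is Frobenius [7] with one-dimensional simple modules, so such a vector is unique up to a scalar.

The defining word of $K_{+c}$ has $h^2$ letters. Its number of minus letters has the same parity as the number of minuses in $c$. Comparing coefficients of the longest element gives
$$K_{+c}=(-1)^hc_1\cdots c_{h-1}\,\langle\gamma\rangle.$$

So the table in Section 5 applies, starting from the row $(-1)^hc_1\cdots c_{h-1}(1,1)$. The sign $c_i$ cancels the sign $\kappa$ at the end of the corresponding central tunnel. Summing $\mathbf w_\eta^\kappa$ over the allowed colours there gives $(1,1)$, $(1,0)$ or $0$. Each coefficient is therefore again, up to sign, zero or a product of scalars $\mathbf w\mathbf v$. $\square$

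## 8. Further Directions

Theorem 7.2 applies in every type, but our coefficient rule depends on Lemma 3.1, which we have only in types $A$ and $B$. We do not know whether the coefficients lie in $\{0,\pm1\}$ in type $D$ or in the exceptional types, for a suitable order of the generators.
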